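# Exact thresholds for oscillation beyond Nehari's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $f''+Af=0$ in the unit disc under the bound $(1-|z|^2)^2|A(z)|\le 1+\varepsilon(1-|z|)$, with $\varepsilon$ nondecreasing. The bound forces solutions to have finitely many zeros if and only if $\varepsilon(h)\le e^{-c/h}$ near $0$ for some $c>0$. This answers a question of Chuaqui and Stowe in the negative. It forces the Blaschke condition, or uniform separation, if and only if $\int_0^1 e^{-2\pi/\sqrt{\varepsilon(h)}}\,dh/h<\infty$. We also prove a zero-counting inequality for arbitrary coefficients, and settle the Hardy space and Nevanlinna class problems of Gröhn, Nicolau and Rättyä.

## 1. Introduction

For $A$ analytic in the unit disc $\mathbb D$, consider
$$f''+Af=0,\qquad a_A(z)=(1-|z|^2)^2|A(z)|.$$
Solutions are assumed nontrivial. Their zero sets are the fibres of a locally univalent meromorphic function with Schwarzian derivative $2A$, so results on zeros are also results on valence.

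Nehari [N] proved that solutions vanish at most once if $a_A\le1$, and Hille [H] showed that the constant $1$ is sharp. To describe what happens just above this bound, let $\varepsilon:(0,1]\to[0,\infty)$ be nondecreasing and put
$$\mathcal N(\varepsilon)=\{A:\ a_A(z)\le 1+\varepsilon(1-|z|)\text{ in }\mathbb D\}.$$

### Previous results

To my knowledge, the best earlier results are the following.

*Finiteness.* Schwarz [S] proved that solutions have finitely many zeros if $\varepsilon$ vanishes near $0$. Chuaqui and Stowe [CS] constructed solutions with infinitely many zeros when $\varepsilon(h)/h\to\infty$, and asked whether $\varepsilon(h)=Ch$ forces finiteness. Gröhn and Rättyä [GR] showed that the zeros are then very sparse, in particular uniformly separated, but left the question open.

*Blaschke condition and uniform separation.* The zeros satisfy $\sum(1-|z_n|)<\infty$ if $\int|A|^{1/2}dm<\infty$, by Pommerenke [P]. Here $m$ is area measure. Gröhn and Nicolau [GN] proved uniform separation when $a_A^p\,dm/(1-|z|)$ is a Carleson measure for some $p>0$. Gröhn [G] showed that boundedness of $a_A$ does not imply the Blaschke condition. He also showed that for constant $\varepsilon\to0$ the zeros have upper uniform density $O(\varepsilon)$.

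*Growth.* Let $d\mu_A=|A|^2(1-|z|^2)^3dm$. Gröhn, Nicolau and Rättyä [GNR] suggested that if $\mu_A$ is a Carleson measure, then the zeros are uniformly separated and the solutions lie in a Hardy space. The first half is proved in [GN]. The second was known for small Carleson norm, for normal solutions, and when some solution is zero-free; see [GNR], and [GHR] for further work. In [GNR] it is also asked whether $\mu_A(\mathbb D)<\infty$ places all solutions in the Nevanlinna class.

### New results

**Theorem 1.** *The following are equivalent.*

(a) *For every $A\in\mathcal N(\varepsilon)$, every solution has finitely many zeros.*

(b) *The number of these zeros is bounded by a constant depending only on $\varepsilon$.*

(c) *There is $c>0$ such that $\varepsilon(h)\le e^{-c/h}$ for all small $h$.*

So the answer to the Chuaqui–Stowe question is negative for every $C>0$. Even $\varepsilon(h)=e^{-1/\sqrt h}$ allows infinite valence.

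**Theorem 2.** *The following are equivalent.*

(a) *For every $A\in\mathcal N(\varepsilon)$, the zeros of every solution are uniformly separated.*

(b) *For every $A\in\mathcal N(\varepsilon)$, the zeros of at least one solution satisfy the Blaschke condition.*

(c) $\displaystyle\int_0^1\exp\Big(-\frac{2\pi}{\sqrt{\varepsilon(h)}}\Big)\frac{dh}{h}<\infty.$

For example, if $\varepsilon(h)=K(\log\log\frac1h)^{-2}$ near $0$, these hold exactly when $K<4\pi^2$.

The upper uniform density of a sequence $\Lambda$ is
$$D^+(\Lambda)=\limsup_{r\to1}\ \sup_{T\in\operatorname{Aut}\mathbb D}\ \frac{\sum_{z\in T\Lambda,\,|z|<r}(r-|z|)}{\log\frac1{1-r}}.$$

**Corollary.** *For constant $\varepsilon\in(0,1]$, the supremum of $D^+$ over zero sets of solutions with $a_A\le1+\varepsilon$ is comparable to $e^{-2\pi/\sqrt\varepsilon}$, with absolute constants.*

**Theorem 3.** *Fix $0<\alpha<1$. Put $\Phi(t)=0$ for $t\le1$ and $\Phi(t)=\sqrt t\,e^{-\alpha/\sqrt{t-1}}$ for $t>1$. For every analytic $A$, the zeros of every solution satisfy*
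$$\sum_n(1-|z_n|)\le C_\alpha+C_\alpha\int_{\mathbb D}\Phi(a_A)\frac{dm}{1-|z|}.$$
*If $\Phi(a_A)\,dm/(1-|z|)$ is a Carleson measure, the zeros are uniformly separated.*

This contains the results on zeros quoted from [P] and [GN], since the hypothesis of [GN] makes $a_A$ bounded. By Theorem 2 the statement fails for $\alpha>2\pi$. I do not determine the best $\alpha$.

**Theorem 4.** *If $\mu_A(\mathbb D)<\infty$, all solutions lie in the Nevanlinna class. If $\mu_A$ is a Carleson measure of norm $K$, all solutions lie in $H^p$ for $p=c/(1+K)$, where $c>0$ is absolute.*

The proofs use Nehari's comparison argument along geodesics, in the convexity form familiar from Gehring and Pommerenke [GP]. Charging zeros to intermediate points is an idea of [GN]. The building block in Section 6 is Hille's example. The combination of Green's formula with Carleson's theorem in Section 8 goes back to [P].

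## 2. Preliminaries

Let $d$ be the hyperbolic distance of curvature $-1$. A sequence is uniformly separated if and only if it is separated for $d$ and $\sum(1-|z_n|)\delta_{z_n}$ is a Carleson measure [Ga].

A Möbius map $T$ transforms $(A,f)$ into $((A\circ T)T'^2,(f\circ T)T'^{-1/2})$ and $a_A$ into $a_A\circ T$. On the upper half-plane $\mathbb H$ we put $a_A=4y^2|A|$, where $y=\operatorname{Im}z$. For $|\xi|=1$, the Cayley map $T_\xi(z)=\xi(i-z)/(i+z)$ sends $0$ to $\xi$. It satisfies $1-|T_\xi|\le4y$ on $\mathbb H$, and $1-|T_\xi|\asymp y$ on bounded sets.

Given a geodesic $\gamma$ and $p\in\gamma$, let $\phi$ map $\Sigma=\{\zeta=t+is:|s|<\pi/2\}$ conformally onto $\mathbb D$ or $\mathbb H$, with $\phi(\mathbb R)=\gamma$ and $\phi(0)=p$. Then $t$ is arclength on $\gamma$. Since $\phi$ has Schwarzian derivative $-1/2$, the function $g=(f\circ\phi)\phi'^{-1/2}$ satisfies
$$g''+\tfrac14(q-1)g=0,\qquad q=4(A\circ\phi)\phi'^2,\qquad a_A\circ\phi=|q|\cos^2s. \tag{2.1}$$
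Let $A_\gamma$ be the coefficient with $q\equiv1$. Then $a_{A_\gamma}(z)=1/\cosh^{2}d(z,\gamma)$.

If $g$ vanishes at real points $t_1<t_2$, integration by parts gives
$$\int_{t_1}^{t_2}|g'|^2=\frac14\int_{t_1}^{t_2}(\operatorname{Re}q-1)|g|^2. \tag{2.2}$$
Wirtinger's inequality now gives Schwarz's separation theorem: if $a_A\le1+(2\pi/L)^2$, distinct zeros are at distance at least $L$. Also, on $\mathbb R$ and away from zeros,
$$|g|''\ge-\tfrac14(a_A\circ\phi-1)|g|. \tag{2.3}$$

## 3. Theorem 1: (c) implies (b)

**Lemma 3.1.** *Let $B$ be analytic with $a_B\le1$. Suppose $a_B\le\eta<1$ on a geodesic segment of length $2$ with midpoint $p$. Then, with absolute constants $C,\kappa>0$,*
$$a_B(z)\le C\eta^{\kappa e^{-d(z,p)}}.$$

*Proof.* Apply the two-constants theorem to the function $q$ of $B$ on $\{|\zeta|<3/2\}\setminus[-1,1]$. It gives $a_B\le C\eta^{\kappa_1}$ on the hyperbolic disc $D$ of radius $1$ about $p$.

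We may therefore assume $z=0$, $p>0$ and $d(0,p)>1$. Let $G$ be the Euclidean disc with diameter $[-1/2,p]$. Its harmonic measure $\omega$ at $0$ is comparable to arclength, so $\omega(D\cap\partial G)\ge ce^{-d(0,p)}$. Since $G$ lies in the disc with diameter $[-1/2,1]$,
$$|\xi-p|^2\le|\xi-1|^2\le3(1-|\xi|^2)\qquad(\xi\in\partial G).$$
Hence $\int\log\frac1{1-|\xi|^2}\,d\omega\le C$, and $\log|B(0)|\le C+\int\log a_B\,d\omega$. This gives the claim. ∎

Assume (c) and let $A\in\mathcal N(\varepsilon)$. Constants in this section depend only on $\varepsilon$.

**Lemma 3.2.** *Let $z_1,z_2$ be distinct zeros of a solution and $\gamma$ the geodesic through them. Let $p$ be the point of the segment $[z_1,z_2]$ nearest to $0$, and $h=1-|p|$. If $h$ is small, then $d(p,z_i)\ge e^{c_1/h}$ for $i=1,2$, and $a_{A-A_\gamma}\le e^{-c_1/h}$ on the segment of $\gamma$ of length $2$ centred at $p$.*

*Proof.* Use (2.1), with $z_i=\phi(t_i)$ and $t_1\le0\le t_2$. On $[t_1,t_2]$ the law of cosines gives $\cosh d(0,\phi(t))\ge\cosh d(0,p)\cosh t$, so $1-|\phi(t)|\le Che^{-|t|}$. Put $\nu(t)=\varepsilon(1-|\phi(t)|)$. For small $h$,
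$$\int_{t_1}^{t_2}(1+|t|)\nu\le\delta:=e^{-c'/h}\le\tfrac14.$$
Since $|g(t)|^2\le2|g(0)|^2+2|t|\int|g'|^2$, (2.2) gives
$$\int|g'|^2+\frac14\int(1+\nu-\operatorname{Re}q)|g|^2=\frac14\int\nu|g|^2\le\frac\delta2\Big(|g(0)|^2+\int|g'|^2\Big).$$
Both integrands on the left are nonnegative. Thus $g(0)\neq0$, and we normalise $g(0)=1$. Then $\int|g'|^2\le\delta$, so $|g(t)-1|\le\sqrt{\delta|t|}$ and $|t_i|\ge1/\delta$.

It also follows that $\int_{-1}^1(1+\nu-\operatorname{Re}q)\le8\delta$. Because $|q|\le1+\nu$,
$$|q-1-\nu|^2\le2(1+\nu)(1+\nu-\operatorname{Re}q).$$
Hence $\int_{-1}^1|q-1|^2\le C\delta$. Cauchy's estimate bounds $q'$ on $[-1,1]$, so $|q-1|\le C\delta^{1/3}$ there. ∎

We claim that for some $r>0$ no solution has three zeros within Euclidean distance $r$ of one boundary point. Together with separation, this proves (b).

Suppose the claim fails along a sequence $r\to0$, where $A$ and $f$ may vary. The three pairs of zeros give $\gamma_i,p_i,h_i$ as in Lemma 3.2, with $h_i\to0$. Each $p_i$ is interior to its segment, so it is the point of $\gamma_i$ nearest to $0$. Let $h_1$ be the smallest $h_i$.

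Any two of the geodesics meet, and $\gamma_i$ has Euclidean diameter $O(h_i)$. Hence $|p_1-p_i|\le Ch_i$, and
$$e^{-d(p_1,p_i)}\ge c\,h_1/h_i .$$
Lemma 3.1, applied to a fixed multiple of $A-A_{\gamma_1}$, gives $a_{A-A_{\gamma_1}}(p_i)\le Ce^{-c/h_i}\to0$. Lemma 3.2 gives $a_A(p_i)\to1$. Therefore $d(p_i,\gamma_1)\to0$. So eventually $h_i\le2h_1$, and $d(p_1,p_i)$ stays bounded.

Move $p_1$ to $0$ by automorphisms and pass to a subsequence along which the zeros converge and $\gamma_i\to\gamma_i^*$. By Lemmas 3.1 and 3.2, $a_A\to1/\cosh^2d(\cdot,\gamma_i^*)$ for each $i$. So the three limit geodesics coincide. By Lemma 3.2, any two of the three zeros converge to different endpoints of this one geodesic. That is impossible. ∎

## 4. Theorem 1: (a) implies (c)

Suppose (c) fails. We may replace $\varepsilon$ by $\min(\varepsilon,1)$. Then $\varepsilon>0$ and $\liminf_{h\to0}h\log(1/\varepsilon(h))=0$. The main step splits a boundary zero into two interior zeros.

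Call $(A,f)$ *admissible* if $A$ is analytic near $\overline{\mathbb D}$, $a_A\le\theta(1+\varepsilon(1-|z|))$ for some $\theta\in(0,1)$, and $f$ is a solution with a zero $\xi\in\partial\mathbb D$.

**Lemma 4.1.** *An admissible pair is the locally uniform limit of pairs $(A_h,f_h)$, where $A_h\in\mathcal N(\varepsilon)$ and $f_h$ is a solution for $A_h$ with two zeros in $\mathbb D$ that have different moduli and tend to $\xi$.*

*Proof.* Pass to $\mathbb H$ by $T_\xi$. Then $A$ is analytic near $0$, and we may assume $f(0)=0$, $f'(0)=1$. The strip coordinate of the semicircle $|z|=h$ is
$$\zeta=t+is=\log\frac{h+z}{h-z}-\frac{i\pi}2 .$$
Let $\Omega\subset\mathbb H$ be the region $\cos^2s\ge(1-\theta)/4$. It contains the region $|s|\le1$, and lies in $\{|z|\le Kh\}$ with $K=K(\theta)$. Where $|t|,|s|\le1$ we have $1-|T_\xi(z)|\ge c_0h$. Put
$$\eta=\min\{h,\varepsilon(c_0h)/12\},\qquad \sigma=5(K+1)^2h\log(1/\eta),$$
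and let $h\to0$ along a sequence for which $\sigma\to0$.

The function $\psi(z)=\exp(-i\sigma/(z+ih))$ satisfies $|\psi|\le1$ on $\mathbb H$ and $|\psi|\le\eta^5$ on $\Omega$. The even function $V(\zeta)=4\pi^{-1/2}(1-\zeta^2)e^{-\zeta^2}$ satisfies $\int_0^\infty V=1$, $V\le3$ on $\mathbb R$, and $V(t)\le0$ for $|t|\ge1$. Define
$$q_0=1+4\eta V-\eta^4,\qquad A_h(z)=q_0(\zeta)\frac{h^2}{(h^2-z^2)^2}+\psi(z)A(z).$$
The first term has $q=q_0$ in (2.1). Clearly $A_h\to A$ locally uniformly.

*Membership in $\mathcal N(\varepsilon)$.* For small $h$ we have $|q_0|\le2$ on $\Sigma$. Outside $\Omega$ this gives $a_{A_h}\le1-\theta+\theta(1+\varepsilon)\le1+\varepsilon$.

The function $s\mapsto|q_0(t+is)|$ is even, with second derivative $O(\eta)$. Since $\cos^2s\le1-4s^2/\pi^2$, we get $|q_0|\cos^2s\le q_0(t)-s^2/4$ for small $h$. In $\Omega$ we have $a_{\psi A}\le2\eta^5\le\eta^4$, so
$$a_{A_h}\le1+4\eta V(t)-s^2/4 .$$
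This is at most $1$ unless $|t|,|s|\le1$. There it is at most $1+12\eta\le1+\varepsilon(c_0h)$.

*Two zeros.* For $|s|\le1$, equation (2.1) reads $g''+(\eta V+E)g=0$ with $E=O(\eta^4)$. Take $g(0)=1$ and $g'(0)=\eta/2$, so that
$$g(t)=1+\frac{\eta t}2-\int_0^t(t-\tau)(\eta V+E)g\,d\tau .$$
For real $|t|\le3/\eta$, Gronwall's inequality gives $g=O(1)$. Then $g'=O(\eta)$ and $g=1+O(\eta|t|)$. Substituting again,
$$g'(t)=\frac\eta2-\eta\int_0^tV+O(\eta^2),\qquad g(t)=1+\frac{\eta t}2-\eta|t|+O(\eta).$$
The function $v=\operatorname{Im}g$ solves $v''+\eta Vv=O(\eta^4)$ with zero initial data, so $v=O(\eta^2)$ on this interval.

Thus there are real points $t_+=2/\eta+O(1)$ and $t_-=-2/(3\eta)+O(1)$ with
$$g(t_\pm)=O(\eta^2),\qquad g'(t_\pm)=(\tfrac12\mp1)\eta+O(\eta^2).$$
By the equation, $\eta^{-1}g(t_\pm+\zeta)\to(\frac12\mp1)\zeta$ uniformly for $|\zeta|\le1$. By Hurwitz's theorem, $g$ has zeros at $t_\pm+o(1)$. The corresponding points of $\mathbb H$ tend to $0$ and have heights $\asymp he^{-|t_\pm|}$. So their images in $\mathbb D$ have different moduli.

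*Convergence of the solutions.* Put $f_h(z)=\sqrt{z^2-h^2}\,g(\zeta)$, with the root asymptotic to $z$ at infinity. This is a solution for $A_h$. Since $q\to1$ locally uniformly on $\Sigma$, also $g\to1$, and so $h^{-1}f_h(hz)\to\sqrt{z^2-1}$.

Let $u=f_h-f$ and $M(y)=\max\{|u(iy)|/y,|u'(iy)|\}$. For fixed $R\ge2$ we get $M(Rh)\le CR^{-2}+o(1)$. We have $u''=-A_hu-(A_h-A)f$ and $|f(iy)|\le Cy$ for $y\le1$. Moreover,
$$\int_{Rh}^1y\,|A_h-A|(iy)\,dy\le\int_{Rh}^1(2h^2y^{-3}+C\sigma)\,dy\le R^{-2}+C\sigma .$$
Integrating the equation gives
$$M(y)\le CR^{-2}+o(1)+\int_{Rh}^y\tau|A_h(i\tau)|M(\tau)\,d\tau .$$
By Gronwall's inequality, $M(1)\le CR^{-2}+o(1)$ with $C$ independent of $R$. So the Cauchy data of $f_h$ at $i$ converge to those of $f$, and $f_h\to f$. ∎

Let $r$ be the larger modulus of the two new zeros, and consider the pair $(r^2A_h(rz),f_h(rz))$ in $\mathbb D$. By the maximum principle it is admissible, with $\theta=r^2$. It tends to $(A,f)$ as $h\to0$. If $f$ has at least $n$ zeros in $\mathbb D$, then $f_h(rz)$ eventually has at least $n+1$.

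Consider the complete metric space of pairs $(A,f)$ with $A\in\mathcal N(\varepsilon)$ and $f''+Af=0$, under locally uniform convergence. The set $O_n$ of pairs for which $f\not\equiv0$ has at least $n$ zeros is open. Starting from $(0,1-z)$, choose nested closed balls with radii tending to $0$, the $n$th contained in $O_n$ and centred at an admissible pair. Their common point gives a solution with infinitely many zeros.

Since (b) trivially implies (a), Theorem 1 is proved. ∎

## 5. Theorem 2: (c) implies (a)

Pass to $\mathbb H$ by any $T_\xi$, so that $a_A\le1+\varepsilon(4y)$ for $y\le1/4$. Put
$$U=|f|/\sqrt y,\qquad v=y\nabla\log U .$$
Along a geodesic, $U=|g|$. For a Euclidean unit vector $e$, the number $v\cdot e$ is the derivative of $\log U$ in direction $e$ with respect to hyperbolic arclength. Away from zeros, $\Delta\log U=1/(2y^2)$.

Let $e_0=(0,1)$. At $z_*=(1+i\sqrt3)/2$, the geodesics to $\infty,0,1$ meet at angles of $120^\circ$. Let $D=\{|z-z_*|\le r_0\}$. Fix $r_0\le1/10$ so small that the following holds for $z\in D$ and $|p_1|,|p_2-1|\le r_0$. The geodesic segments from $z$ to $p_1,p_2$ lie in $\{y\le2\}$, and their initial directions $e_1,e_2$ satisfy
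$$\max_{i=0,1,2}w\cdot e_i\ge|w|/3\qquad(w\in\mathbb R^2). \tag{5.1}$$
Put $c_1=r_0/8$. By the divergence theorem, any zero-free disc $x+XD$, with $x\in\mathbb R$ and $X>0$, contains a point where $|v|\ge c_1$.

Call $p$ a *source* if $f(p)=0$, or if $|v(p)|\ge c_1$ and $v(p)\cdot e_0\ge|v(p)|/3$. We count sources rather than zeros, because two sources produce a third one above them.

Put $t_0=6/c_1$. Consider a geodesic segment of length $\tau$ that leaves a source in a direction $e$ with $|e-e_0|\le1/6$. Suppose $a_A\le1+(2\pi/L)^2$ on it and $\tau+t_0<L$. Then, with $k=\pi/L$,
$$U(\tau)>0,\qquad\frac{U'(\tau)}{U(\tau)}\ge k\cot k(\tau+t_0)\ge-\frac1{L-\tau-t_0}. \tag{5.2}$$
Indeed, let $S(t)=\sin k(t+t_0)$. Initially $U=0$ or $U'/U\ge1/t_0$, so $U'S-US'\ge0$ at $0+$. By (2.3) this quantity is nondecreasing while $U>0$. Hence $U/S$ is nondecreasing, which gives (5.2).

**Lemma 5.1.** *There is an absolute constant $M\ge10$ with the following property. Suppose $a_A\le1+(2\pi/L)^2$ for $y\le e^L\ell$. Let $p_1,p_2$ be sources with heights in $(\ell/2,\ell]$ and real parts $x,x+X$, where $M\ell\le X\le e^L\ell/M$. Then $X\ge e^{L/2}\ell/M$, and $x+XD$ contains a source.*

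*Proof.* For large $M$, the segments from $p_1$ and $p_2$ to each other and to points of $x+XD$ start within $1/6$ of $e_0$ and lie in $\{y\le2X\}$.

Half of $[p_1,p_2]$ has length $\tau=\log(X/\ell)+O(1)$. If $\tau+t_0<L/2$, then by (5.2) $U$ has positive derivative at the midpoint in both directions. So $\tau+t_0\ge L/2$, which gives the first assertion.

The distance from $p_i$ to any point of $x+XD$ is at most $L-\log M+O(1)$. For large $M$, (5.2) shows that this disc is zero-free and that $v\cdot e_1$ and $v\cdot e_2$ are less than $c_1/3$ on it. By (5.1), a point of the disc with $|v|\ge c_1$ is a source. ∎

Say that a point has *level* $j$ if $2^{-j-1}<y\le2^{-j}$. For large $j$ put
$$L_j=\min\Big\{\frac j4,\ \frac{2\pi}{\sqrt{\varepsilon(4\cdot2^{-j/2})}}\Big\}.$$
The lemma applies with $\ell=2^{-j}$ and $L=L_j$. The sequence $L_j$ is nondecreasing, and (c) gives $\sum e^{-L_j}<\infty$.

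Let $I$ be an interval of length $2^{-j_0}$, with $j_0$ so large that $16M^2e^{-L_{j_0}/2}\le1/2$. For $j\ge j_0$, let $n_j$ be the largest number of level-$j$ sources whose real parts lie in $I$ and are at least $M2^{-j}$ apart. Consider the gaps between consecutive members of such a family.

At most $M|I|2^je^{-L_j}$ gaps are longer than $e^{L_j}2^{-j}/M$. Every other gap, of length $X$, gives a source above its middle third with height in $[X/2,X]$. The level $i$ of this source satisfies
$$i\ge j_0,\qquad 2^{i-j}\le2Me^{-L_{j_0}/2}<1. \tag{5.3}$$
Level-$i$ sources from different gaps have real parts at least $2^{-i}/3$ apart, so there are at most $4Mn_i$ of them. Therefore
$$n_j\le1+M|I|2^je^{-L_j}+4M\sum_{i\text{ as in (5.3)}}n_i .$$
Multiply by $2^{-j}$ and sum over $j_0\le j\le J$. The last term contributes at most half of the left side, so
$$\sum_{j=j_0}^J2^{-j}n_j\le|I|\Big(4+2M\sum_{j=j_0}^Je^{-L_j}\Big). \tag{5.4}$$
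By separation, at most $Cn_j$ zeros of level $j$ lie above $I$. So (5.4) gives the Carleson condition for all small squares, and the zeros are uniformly separated. ∎

## 6. Theorem 2: (b) implies (c)

Let $b$ be a large even integer, $\ell_n=b^{-n}$ and $\rho=b^{-2}$. Until $b$ is fixed, all constants are absolute.

For $n\ge1$, let $X_n$ be the set of $x\in\ell_n\mathbb Z\cap[0,1)$ with $\operatorname{dist}(x,\ell_m\mathbb Z)\ge\ell_m^{3/4}\ell_n^{1/4}$ for all $1\le m<n$. The proportion of lattice points excluded is at most $\sum_{j\ge1}3b^{-j/4}\le1/4$. So $X_n$ contains at least $b^n/4$ disjoint pairs $\{x,x+\ell_n\}$. The sets $X_n$ are disjoint, and
$$|x-x'|\ge\ell_m^{3/4}\ell_n^{1/4}\qquad(x\in X_n,\ x'\in X_m,\ m\le n,\ x\ne x'). \tag{6.1}$$

Let $\mathcal J\subset\mathbb N$, and let numbers $L_n\ge2\pi$ be given for $n\in\mathcal J$. Put $\varepsilon_n=(2\pi/L_n)^2$ and $\delta_n=\frac14\rho\ell_ne^{-L_n}$. For $x\in X_n$ define on $\mathbb H$
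$$B_x(z)=-\frac{(1+\varepsilon_n)\rho^2\ell_n^2}{4(z-x+i\delta_n)^2(z-x+i\delta_n+i\rho\ell_n)^2},\qquad A=\sum_{n\in\mathcal J}\sum_{x\in X_n}B_x .$$
Directly from the definition,
$$|B_x|\le\frac12\min\Big\{\frac1{|z-x|^2},\frac{\rho^2\ell_n^2}{|z-x|^4}\Big\},\qquad a_{B_x}\le(1+\varepsilon_n)\frac{y^2}{(y+\delta_n)^2}\,\frac{\rho^2\ell_n^2}{(y+\rho\ell_n)^2}. \tag{6.2}$$
In particular, the series converges locally uniformly. Let $\Gamma_x=\{z\in\mathbb H:|\operatorname{Re}z-x|\le2y\}$.

**Lemma 6.1.** (i) *If $x\in X_n$, $n\in\mathcal J$, then $|A-B_x|\le Cb^{-3/2}\ell_n^{-2}$ on $\Gamma_x$.*

(ii) *At each $z$, the sum of the numbers $a_{B_x}(z)$, with at most one omitted, is at most $Cb^{-3/2}$.*

*Proof.* (i) On $\Gamma_x$ we have $|z-x'|\ge|x-x'|/\sqrt5$. By (6.1) and (6.2), a set $X_m$ with $m<n$ contributes at most $C\ell_n^{-2}b^{-3(n-m)/2}$. For $m\ge n$, the set $X_m\setminus\{x\}$ contributes at most
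$$C\rho^2\ell_m(\ell_n^{3/4}\ell_m^{1/4})^{-3}=C\rho^2\ell_n^{-2}b^{-(m-n)/4}.$$

(ii) Choose $n\in\mathbb Z$ with $\ell_{n+1}<y\le\ell_n$. The sets $X_m$ with $m\ge n$ contribute at most $C\rho^2\sum_{m\ge n}(\ell_m^2/y^2+\ell_m/y)\le Cb^{-2}$.

For $m<n$ put $r_m=\frac12\ell_m^{3/4}\ell_n^{1/4}$. By (6.1), at most one pair $(m,x)$ with $m<n$ and $x\in X_m$ has $|\operatorname{Re}z-x|<r_m$. The others contribute at most $C\sum_{m<n}y^2r_m^{-2}\le Cb^{-3/2}$. ∎

**Lemma 6.2.** *For large $b$ we have $a_A(z)\le1$, unless $z\in\Gamma_x$ and $\delta_n\le y\le\ell_n$ for some $x\in X_n$, $n\in\mathcal J$. In that case $a_A(z)\le1+\varepsilon_n$.*

*Proof.* If $z\in\Gamma_x$ and $y\le\ell_n$, then (6.2) and Lemma 6.1(i) give
$$a_A\le(1+\varepsilon_n)\frac{y^2}{(y+\delta_n)^2}\Big(1-\frac y{2\ell_n}\Big)+Cb^{-3/2}\frac{y^2}{\ell_n^2}.$$
This is at most $1+\varepsilon_n$, and at most $1$ if $y\le\delta_n$. If $z$ lies in no such truncated cone, then every $a_{B_x}(z)$ is at most $2/5$ by (6.2), and Lemma 6.1(ii) applies. ∎

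**Lemma 6.3.** *Let $b$ be large, $n\in\mathcal J$ and $\{x,x+\ell_n\}\subset X_n$. Every solution has a zero with $\delta_n\le y\le5\delta_n$ whose real part is within $2\delta_n$ of one of these two points.*

*Proof.* Drop the index $n$. Put $k=\pi/L$ and $u=(z-x+i\delta)/(i\ell)$. In $\Gamma_x$ the equation becomes
$$f_{uu}+\Big(\frac{(1+4k^2)\rho^2}{4u^2(u+\rho)^2}+E\Big)f=0,\qquad|E|\le Cb^{-3/2}.$$
The corresponding coordinate for $x+\ell$ is $u+i$.

The segment from $u=1$ to $u=1-i$ lies in $\Gamma_x$, and the whole coefficient is $O(b^{-3/2})$ on it. Let $\alpha+\beta u$ be the first-order Taylor polynomial of $f$ at $u=1$, normalised by $|\alpha|+|\beta|=1$. Then $f-f_u$ equals $\alpha$ at $u=1$ and $\alpha-i\beta+O(b^{-3/2})$ at $u=1-i$. One of $|\alpha|$ and $|\alpha-i\beta|$ is at least $1/3$. Replacing $x$ by $x+\ell$ if necessary, we may assume
$$|f-f_u|\ge\tfrac1{10}(|f|+|f_u|)\quad\text{at }u=1. \tag{6.3}$$

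Put $\zeta=\log(1+\rho/u)$. The equation with $E=0$ has the solutions
$$F_1=\sqrt{u(u+\rho)}\,\frac{\sin k\zeta}{k\rho}=\frac{\sin k\zeta}{2k\sinh(\zeta/2)},\qquad F_2=\sqrt{u(u+\rho)}\cos k\zeta,$$
with Wronskian $1$. Write $(f,f_u)=c_1(F_1,F_1')+c_2(F_2,F_2')$, where $c_1,c_2$ are analytic functions of $u$. Then $c_1'=EfF_2$ and $c_2'=-EfF_1$. At $u=1$ the two basis vectors are $(1,0)+O(\rho)$ and $(1,1)+O(\rho)$. So (6.3) gives $|c_2(1)|\le C|c_1(1)|$.

Let $G$ be the image of $\{|\zeta-L|\le1/4\}$ under $u=\rho/(e^\zeta-1)$. On $G$ we have $|ue^L/\rho-1|\le1/2$. Its points therefore satisfy $\delta\le y\le5\delta$ and $|\operatorname{Re}z-x|\le2\delta$, and they lie in $\Gamma_x$.

The functions $F_1,F_2$ are bounded by an absolute constant on $G$ and on the real segment from $1$ to $G$. By Gronwall's inequality, the relative change of $(c_1,c_2)$ from $1$ to any point of $G$ is $O(b^{-3/2})$. So $c_1\ne0$ and $|c_2/c_1|\le C$ on $G$. There the equation $f=0$ is equivalent to
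$$k^{-1}\tan k(\zeta-L)+\rho\,c_2/c_1=0 .$$
The first term has modulus at least $1/8$ on $|\zeta-L|=1/4$. Rouché's theorem gives a zero. ∎

Now fix $b$. By (6.1), the zeros obtained from different pairs are distinct. For each $n\in\mathcal J$, their heights add up to at least
$$\tfrac14b^n\delta_n=\tfrac1{16}\rho\,e^{-L_n}. \tag{6.4}$$

Suppose (c) fails. Then $\varepsilon>0$, and we may assume $\varepsilon\le1$. On the truncated cones, $1-|T_1(z)|\ge c_0y$. Choose $\lambda\in(0,1)$ with $\lambda^n\le\frac14c_0\rho(be)^{-n}$ for all $n\ge1$, and set
$$L_n=2\pi/\sqrt{\varepsilon(\lambda^n)},\qquad\mathcal J=\{n:L_n\le n\}.$$
For $n\in\mathcal J$ we have $\varepsilon_n\le\varepsilon(c_0\delta_n)$. By Lemma 6.2, the transfer of $A$ to $\mathbb D$ lies in $\mathcal N(\varepsilon)$.

By monotonicity, $\sum_ne^{-L_n}=\infty$, and the terms with $n\notin\mathcal J$ have a finite sum. By (6.4), no solution has a Blaschke zero sequence. Since (a) trivially implies (b), Theorem 2 is proved. ∎

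*Proof of the Corollary.* Put $L=2\pi/\sqrt\varepsilon$. In the construction above, $L_n=L$ and $\log(1/\delta_n)\sim n\log b$. So (6.4) gives $D^+\ge ce^{-L}$.

If $\varepsilon$ is below a small absolute constant, (5.4) applies with $L_j=L$ for large $j_0$. It gives
$$\sum_{|z_n|<r}(1-|z_n|)\le C(\varepsilon)+Ce^{-L}\log\frac1{1-r}.$$
The class is Möbius invariant, so $D^+\le Ce^{-L}$. For the remaining $\varepsilon\le1$, separation gives $D^+\le C$. ∎

## 7. Proof of Theorem 3

Write $a=a_A$, and let $\Psi$ be the function $\Phi$ with $\alpha=1$. We first show that
$$\Psi(a(w))\le C_\alpha\int_{d(z,w)<1}\Phi(a)\frac{dm}{(1-|z|^2)^2}. \tag{7.1}$$
We may assume $w=0$ and $a(0)=1+\epsilon>1$. Fix $\theta\in(\alpha^2,1)$, and put $r^2=(1-\theta)\epsilon/(8(1+\epsilon))$. By subharmonicity of $|A|^{1/2}$, the mean of $\sqrt a$ over $\{|z|<r\}$ is at least $(1-r^2)\sqrt{1+\epsilon}$. Also
$$\sqrt a\le\sqrt{1+\theta\epsilon}+e^{\alpha/\sqrt{\theta\epsilon}}\Phi(a).$$
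Hence $\int_{|z|<r}\Phi(a)\,dm\ge r^4\sqrt{1+\epsilon}\,e^{-\alpha/\sqrt{\theta\epsilon}}$. Since $\alpha/\sqrt\theta<1$, this proves (7.1).

Let $a^*(z)=\max_{d(w,z)\le4}a(w)$. Let $\gamma_n(\tau)$ be the radius from the zero $z_n$ to $0$, parametrised by hyperbolic arclength. Let $\tau_n$ be the first $\tau$ with $\tau^2(a^*(\gamma_n(\tau))-1)\ge1$, or $\tau_n=d(z_n,0)$ if there is none. Put $\xi_n=\gamma_n(\tau_n)$.

*Zeros with $\tau_n\ge2$.* We claim that the points $\eta_n=\gamma_n(\tau_n-2)$ are more than $1$ apart. Suppose $d(\eta_n,\eta_m)\le1$ with $n\ne m$. Split $[z_n,z_m]$ at its point of contact with the incircle of the triangle $z_n,z_m,\eta_n$. The inradius is less than $1$, and the distance between geodesics is convex.

So the point of the first part at distance $\tau$ from $z_n$ has $\tau<\tau_n$ and lies within $2$ of $\gamma_n(\tau)$. The point of the second part at distance $\tau$ from $z_m$ has $\tau<\tau_m$. It lies within $2$ of the corresponding point of $[z_m,\eta_n]$, and hence within $4$ of $\gamma_m(\tau)$. Thus $a-1<\tau^{-2}$ on each part. Hardy's inequality $\int_0^T|g|^2/(4\tau^2)\le\int_0^T|g'|^2$, valid when $g(0)=0$, now contradicts (2.2).

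Consequently each hyperbolic disc of radius $1$ contains $\xi_n$ for boundedly many of these $n$. If $\xi_n\ne0$, then
$$1-|z_n|\le2(1-|\xi_n|)e^{-\tau_n}\le2(1-|\xi_n|)\Psi(a^*(\xi_n)).$$
Summing and using (7.1) gives the required bound.

*Zeros with $\tau_n<2$.* Such a zero lies within distance $2$ of the origin, or within distance $6$ of a point where $a>5/4$. Cover $\mathbb D$ by hyperbolic discs $D_j$ of radius $1$ with separated centres. Let $m_j$ be the maximum of $\max(a,1)$ on the concentric disc of radius $7$.

The disc $D_j$ contains at most $C\sqrt{m_j}$ zeros. To see this, move one of them to $0$ and normalise $f'(0)=1$. Gronwall's inequality gives $|f|\le e^{C\sqrt{m_j}}$ within distance $3$ of $0$, and Jensen's formula applies to $f(z)/z$.

If $m_j\ge5/4$, then $\sqrt{m_j}\le C\Psi(m_j)$, and we use (7.1). The other relevant discs lie near the origin and contribute $O(1)$. This proves the inequality.

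Under the Carleson hypothesis, the integral in the theorem is bounded uniformly over all automorphic images of the equation. So $a$ is bounded by (7.1), the zeros are separated, and $\sup_T\sum(1-|Tz_n|)<\infty$. This is uniform separation. ∎

## 8. Proof of Theorem 4

Let $f$ be analytic near $\overline{\mathbb D}$, with only simple zeros and none on $\partial\mathbb D$. Put
$$\omega=1-|z|^2,\qquad N=(|f|^2+\omega^2|f'|^2)^{1/2},\qquad J_p=\int_{\mathbb D}|f|^{p-2}|f''|^2\omega^3\,dm .$$

**Lemma 8.1.** *There are absolute constants $C$ and $r_0\in(1/2,1)$ such that, for $0\le p\le1$,*
$$\int_{\mathbb D}N^{p-2}|f'|^2\omega\,dm\le C\max_{|z|\le r_0}N^p+CJ_p .$$

*Proof.* Put $G_f=N^{p-2}\omega^2|f'|^2\le N^p$, and fix $\lambda\in(0,1/2)$. For $z_0=(1-t)e^{i\theta_0}$ with $0<t\le1/2$, let $I=\{(1-\lambda t)e^{i\theta}:|\theta-\theta_0|\le t\}$. Let $D$ be a hyperbolic disc about $z_0$, of radius depending only on $\lambda$, that contains the hyperbolic $1$-neighbourhood of $I$. We claim
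$$\operatorname{avg}_IG_f\le C\sqrt\lambda\,G_f(z_0)+C_\lambda t^2\int_D|f|^{p-2}|f''|^2dm . \tag{8.1}$$

Let $P=\alpha+\beta(z-z_0)/t$ be the first-order Taylor polynomial of $f$ at $z_0$. By homogeneity assume $|\alpha|+|\beta|=1$, so that $G_f(z_0)\asymp|\beta|^2$. On $I$,
$$c\lambda\le|(P,\omega P')|\le C,\qquad G_P\le C\min\{1,\lambda^2|\beta|^2|P|^{-2}\}.$$
If $|\beta|\le1/4$, then $|P|\ge1/4$ on $I$. Otherwise $|P|\ge\sqrt\lambda$ outside a proportion $C\sqrt\lambda$ of $I$. In both cases $\operatorname{avg}_IG_P\le C\sqrt\lambda|\beta|^2$.

Put $E=t\|f''\|_{L^2(D)}$. Expand $f$ in a power series about the Euclidean centre of $D$ and use the Cauchy–Schwarz inequality. This shows that $f$ is within $C_\lambda E$ of an affine function on $D$. Cauchy's estimates then give $|f-P|\le C_\lambda E$ on $D$ and $\omega|f'-P'|\le C_\lambda E$ on $I$. In particular $|f|\le C_\lambda(1+E)$ on $D$, so
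$$t^2\int_D|f|^{p-2}|f''|^2dm\ge c_\lambda(1+E)^{p-2}E^2 .$$

On $I$ we have $G_f\le2G_P+C_\lambda(1+E)^{p-2}E^2$. For small $E$ this holds because $w\mapsto|w|^{p/2-1}|w_2|$ is Lipschitz on $\{w\in\mathbb C^2:|w|\ge c\lambda/2\}$, uniformly in $p$. For other $E$ it follows from $G_f\le N^p$. This proves (8.1).

Fix $\lambda$ with $C\sqrt\lambda\le1/2$, and let $Q(t)$ be the mean of $G_f$ on $|z|=1-t$. Integrating (8.1) against $d\theta_0\,dt/t$ gives
$$\int_0^{\lambda/2}Q\,\frac{dt}t\le\frac12\int_0^{1/2}Q\,\frac{dt}t+CJ_p .$$
These integrals of $Q$ are finite, since $G_f=O(\omega^2)$. Absorbing the part over $(0,\lambda/2)$ proves the lemma with $r_0=1-\lambda/2$. ∎

Let $F=(1,f,\omega f')$. Since $\Delta(\omega f')=-4f'-4zf''$,
$$|\nabla F|^2+|\langle\Delta F,F\rangle|\le CW,\qquad W=|f'|^2+\omega^2|f''|^2 .$$
Hence $\Delta\log|F|\le CN^{-2}W$, and $\Delta|F|^p\le CpN^{p-2}W$ for $0<p\le1$. Apply Green's formula with the weight $\log(1/\max(|z|,\frac12))\le C\omega$, and use Lemma 8.1. With $S=\max_{|z|\le r_0}|F|$ we obtain
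$$\int_0^{2\pi}\log^+|f|\,\frac{d\theta}{2\pi}\le\log S+C+CJ_0,\qquad\|f\|_{H^p}^p\le CS^p+CpJ_p . \tag{8.2}$$

Now let $f$ be a solution. Apply (8.2) to $f_r(z)=f(rz)$, for those $r<1$ such that $f$ has no zero on $|z|=r$. The quantity $S$ is bounded in $r$, and $f_r$ is a solution for $A_r=r^2A(rz)$. Since $A(rz)$ is a Poisson average of rotations of $A$, Minkowski's inequality shows that the mass and the Carleson norm of $\mu_{A_r}$ are at most those of $\mu_A$.

Thus $J_0\le\mu_A(\mathbb D)$, which proves the first assertion. Carleson's embedding theorem [Ga], whose constant is independent of $p$, gives
$$J_p=\int|f_r|^p\,d\mu_{A_r}\le CK\|f_r\|_{H^p}^p .$$
For $p=c/(1+K)$ with $c$ small, this term can be absorbed in (8.2). Letting $r\to1$ gives $f\in H^p$. ∎
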